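# Connected Correlations of All Orders in Two-Temperature Spin Relaxation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the late-time behaviour of the connected spin correlations of every order for an Ising chain with zero-temperature Glauber flips and infinite-temperature Kawasaki exchanges. "Connected" is meant in the fermionic sense, so these functions measure the failure of the Wick factorization of pure Glauber dynamics. Schütz argued from the dynamic matrix ansatz that the exchanges alter finite-order correlations only at order $t^{-1/2}$. We derive a closed quadratic hierarchy for the connected functions and prove three results, valid at any exchange rate. (i) For independent initial spins with an arbitrary profile, the connected functions of order $2n-1$ and $2n$, multiplied by $t^{(n-1)/2}$, converge on the diffusive scale to limits given by an explicit recursion. (ii) These exponents are attained for every $n$. Correlations of order at most $2n$ therefore give all others up to an error $O(t^{-n/2})$, and the error of this closure is no smaller. (iii) For a quench from a disordered state we calculate the $t^{-1/2}$ correction to every correlation function in terms of error functions and a single integral.

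## 1 Spin Relaxation and Free Fermions

Most exact knowledge of coarsening in one dimension rests on free fermions. For Glauber dynamics [1] with independent initial spins, every equal-time correlation function is a Pfaffian of one- and two-point functions [2–4]. The same structure governs instantaneously annihilating and coalescing particles [5]. Almost any change of the rates destroys it, and one would like to know how much of it is restored at late times.

The natural test case is the chain of Droz, Rácz and Schmidt [6], in which neighbouring spins are also exchanged at random with rate $\zeta$. At zero flip temperature this is the voter model with stirring. Its two-point function is known exactly [6], and its interfaces are known to remain tight [7]. Schütz [8] studied the higher correlations with a time-dependent matrix algebra. The algebra produces the scattering amplitude of the XXZ chain, which tends to the free-fermion value at small momenta. He concluded that all finite-order correlations approach those of Glauber dynamics, with corrections of order $t^{-1/2}$. That argument does not determine the corrections. It also sets aside the constant term of the algebra, which couples the $r$-point function to the $(r-2)$-point function.

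A related difficulty arises for annihilation at a finite rate. There Park, Park and Kim [10] pointed out that the Wick factorization used in [9] fails, and they estimated the effect of the neglected quartic term heuristically. We know of no determination of the higher connected functions for either model.

Our approach borrows two ideas. Signed cumulants for the Glauber chain go back to Bedeaux, Shuler and Oppenheim [2]. They are conveniently handled with Grassmann generating functions [10,11], and a general formalism is given in [12]. Estimating connected functions order by order from their equations of motion is familiar from the symmetric exclusion process [13], where the reference state is a product measure. Here the reference state is a Pfaffian. We find that the coupling between $r$ and $r-2$ drops out of all connected functions beyond the second, and that each remaining interaction gains a lattice derivative.

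Sec. 2 defines the connected functions and states the results. In Sec. 3 we derive the hierarchy and the bounds on the XXZ propagator needed to control it. Sec. 4 proves the scaling limit at all orders. Sec. 5 treats the quench from a disordered state, and Sec. 6 summarizes what is settled and what remains open.

## 2 Connected Correlation Functions

Consider spins $\sigma_k=\pm1$, $k\in\mathbb Z$. Each spin copies each neighbour with rate 1, and each pair of neighbours is exchanged with a fixed rate $\zeta>0$. We measure time in units of $1/(1+\zeta)$. The two rates then become $1-\Delta$ and $\Delta$, where $\Delta=\zeta/(1+\zeta)$.

A finite set of sites is identified with the increasing tuple of its elements. The differences of consecutive elements are its *gaps*. The correlation functions $f(A,t)=\langle\prod_{k\in A}\sigma_k(t)\rangle$ satisfy

$$\frac{d}{dt}f(A)=-Hf(A)+2(1-\Delta)\sum_{k:\,k,k+1\in A}f(A\setminus\{k,k+1\}),\tag{1}$$

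$$-Hu(A)=\sum_{A'\sim A}[u(A')-u(A)]-2(1-\Delta)N(A)\,u(A).\tag{2}$$

Here $A'\sim A$ means that one point of $A$ has moved to a vacant neighbouring site, and $N(A)$ counts the adjacent pairs in $A$. On sets of size $r$, $H$ is the $r$-magnon XXZ Hamiltonian with anisotropy $\Delta$, in a magnetic field.

The connected functions $\kappa$ are defined recursively by

$$f(A)=\sum_{\{B_1,\dots,B_p\}}\operatorname{sgn}(B_1,\dots,B_p)\,\kappa(B_1)\cdots\kappa(B_p).\tag{3}$$

The sum runs over the partitions of $A$ with at most one block of odd size. The sign is that of the permutation which lists the blocks one after another, each in the order inherited from $A$. Thus $\kappa=f$ for one and two points, and

$$\kappa_{1234}=f_{1234}-f_{12}f_{34}+f_{13}f_{24}-f_{14}f_{23}.$$

We write $\kappa_r$ for the function of order $r$. Connected functions and their limits are extended antisymmetrically to arbitrary tuples of distinct points.

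To describe the limits, let $Y$ be Brownian motion in $\mathbb R^r$ with generator $\sum_i\partial_i^2$, started at $y$. Let $\theta$ be its exit time from the chamber $y_1<\dots<y_r$. Let $\Omega_r$ be the chamber together with its open faces, so that at most one gap may vanish. Given a profile $\mu:\mathbb R\to[-1,1]$, set

$$K_1(y,s)=\mathbb E\,\mu(Y(s)),\qquad K_2(y,s)=\mathbb P(\theta\le s)+\mathbb E[\mu(Y_1(s))\mu(Y_2(s));\,\theta>s],\tag{4}$$

and for $r\ge3$

$$K_r(y,s)=\mathbb E[\mathcal J_r(Y(\theta),s-\theta);\,\theta<s].\tag{5}$$

At a point of a face, with double coordinate $u$ and remaining coordinates $R$, the boundary value is

$$\mathcal J_r=\sum_{R=S\sqcup S'}\varepsilon(S,S')\,K(u,S)\,\partial_uK(u,S'),\qquad \varepsilon(S,S')=(-1)^{|S|}\operatorname{sgn}(S,S').\tag{6}$$

All functions here are taken at the same time, and terms with $|S|$ and $|S'|$ both even are omitted. Only orders below $r$ enter (6). The exit law in (5) is the normal derivative of the Karlin–McGregor determinant [14], so each $K_r$ is an explicit multiple integral. Finally put

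$$\nu_r=\lceil r/2\rceil-1.$$

We shall prove three assertions.

**(i) Scaling limit.** *Let $L\to\infty$ along any sequence. For each $L$ let the initial spins be independent with means $m^L_k\in[-1,1]$, and suppose that $u\mapsto m^L_{\lfloor Lu\rfloor}$ converges weak-$*$ in $L^\infty(\mathbb R)$ to $\mu$. Then (5) converges absolutely, every $K_r$ is continuous on $\Omega_r\times(0,\infty)$, and*

$$L^{\nu_r}\kappa_r(x,t)\longrightarrow\zeta^{\nu_r}K_r(y,s)\qquad\text{whenever } x/L\to y\in\Omega_r,\quad t/L^2\to s>0.\tag{7}$$

Every sequence of profiles has a weak-$*$ convergent subsequence. Hence (7) implies $|\kappa_r(x,t)|\le Ct^{-\nu_r/2}$ for $x/\sqrt t$ in a compact subset of $\Omega_r$. The constant is uniform over all product initial states, including all deterministic configurations.

Let $f^{[n]}$ be the sum (3) restricted to blocks of size at most $2n$. It is a polynomial in correlation functions of order at most $2n$. Each omitted term has a block with $\nu\ge n$, so on the same compact sets

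$$f-f^{[n]}=O(t^{-n/2})\qquad\text{for all } r \text{ and } n.\tag{8}$$

**(ii) Sharpness.** *Let $\mu\equiv m$ with $|m|<1$, and let $m\neq0$ if $r$ is odd. Then $K_r(y,1)\ne0$ for almost every $y$.*

For $m=0$ the odd functions vanish by symmetry. For $r=2n+2$ the left side of (8) equals $\kappa_r$, so the exponent in (8) cannot be improved for any $n$.

For constant $\mu=m$ one has $K_1=m$ and $K_2(y,s)=c(y_2-y_1,s)$, where

$$c(g,s)=1-(1-m^2)\operatorname{erf}\frac{g}{\sqrt{8s}},\qquad \gamma(g,s)=-\partial_gc=\frac{1-m^2}{\sqrt{2\pi s}}\,e^{-g^2/8s}.$$

Write $c_{ij}$ and $\gamma_{ij}$ for their values at $(y_j-y_i,1)$. Let $F$ be the Glauber scaling function, that is, the sum (3) with one-point blocks $m$, two-point blocks $c_{ij}$ and no larger blocks.

**(iii) First correction.** *For independent initial spins of mean $m$, and uniformly for $y=x/\sqrt t$ in compact subsets of $\Omega_r$,*

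$$f(x,t)=F(y)+\frac{\zeta}{\sqrt t}\sum_{y=B\sqcup B'}\operatorname{sgn}(B,B')\,\Gamma_{|B|}(B)\,F(B')+o(t^{-1/2}).\tag{9}$$

*The sum runs over $|B|\in\{2,3,4\}$ with $|B|,|B'|$ not both odd, and*

$$\begin{gathered}\Gamma_2=-\gamma_{12},\qquad \Gamma_3=m\gamma_{13},\\ \Gamma_4=\gamma_{13}c_{24}+c_{13}\gamma_{24}-2\gamma_{14}c_{23}-\sum_{1\le i<j\le4}(-1)^{i+j}I_{ij}.\end{gathered}\tag{10}$$

*With $k<l$ the two indices other than $i,j$, and $g=y_j-y_i$,*

$$I_{ij}=\gamma_{kl}\int_0^1\!d\tau\,\frac{g\,e^{-g^2/8\tau}}{\sqrt{8\pi\tau^3}}\sum_\pm\operatorname{erf}\frac{(1-\tau)(y_l-y_k)\pm(y_k+y_l-y_i-y_j)}{\sqrt{8\tau(3-\tau)}},\tag{11}$$

*understood as a limit when $g=0$.*

We also show that (9) is unchanged by short-range initial correlations.

## 3 The Quadratic Hierarchy

Introduce Grassmann variables $\psi_k$, $k\in\mathbb Z$, and one more variable $\psi_\infty$. Let $\psi_A$ be the ordered product over $A$, followed by $\psi_\infty$ if $|A|$ is odd. All $\psi_A$ commute. Definition (3) says that

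$$Z=\sum_Af(A)\psi_A=e^W,\qquad W=\sum_{A\neq\emptyset}\kappa(A)\psi_A.$$

These are formal series in which each coefficient involves finitely many terms.

Put $n_k=\psi_k\,\partial/\partial\psi_k$ and $h=\sum_k(\psi_{k+1}+\psi_{k-1}-2\psi_k)\,\partial/\partial\psi_k$. A set $A$ allows $2|A|-2N(A)$ moves, and none of them changes the order of its points. Hence $-H=h+2\Delta\sum_kn_kn_{k+1}$, and (1) reads

$$\dot Z=-HZ+2(1-\Delta)\sum_k\psi_k\psi_{k+1}Z.$$

Both $h$ and $n_k$ are even derivations. Dividing by $Z$ therefore gives

$$\dot W=-HW+2\Delta\sum_k(n_kW)(n_{k+1}W)+2(1-\Delta)\sum_k\psi_k\psi_{k+1}.\tag{12}$$

The last term, which in (1) couples every order to a lower one, now acts on $\kappa_2$ alone. For $|A|\ge3$ we obtain

$$\dot\kappa(A)=-H\kappa(A)+2\Delta\sum_{k:\,k,k+1\in A}j_k(A),\qquad j_k(A)=\sum\varepsilon(S,S')\,\kappa(k,S)\,\kappa(k+1,S').$$

The last sum runs over $S\sqcup S'=A\setminus\{k,k+1\}$ with $|S|,|S'|$ not both even. For such splittings

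$$\varepsilon(S',S)/\varepsilon(S,S')=(-1)^{|S|+|S'|+|S||S'|}=-1.$$

The sum would thus vanish if $k+1$ were replaced by $k$, and so

$$j_k(A)=\sum\varepsilon(S,S')\,\kappa(k,S)\,[\kappa(k+1,S')-\kappa(k,S')].\tag{13}$$

For independent initial spins, $\kappa_r(\cdot,0)=0$ when $r\ge3$, because the Pfaffian with all entries above the diagonal equal to 1 has the value 1. With $P_t=e^{-Ht}$ we arrive at

$$\kappa_r(x,t)=2\Delta\int_0^td\tau\sum_zP_{t-\tau}(x,z)\sum_kj_k(z,\tau),\qquad r\ge3.\tag{14}$$

This recursion is exact and terminates after finitely many steps.

To estimate it we use the standard dual process [15]. Place independent Poisson marks on the bonds for the copy and exchange events, and trace the origin of each spin backwards in time. Each resulting path is a random walk with rate 1 in each direction, and paths coalesce when they meet. Let $A_t$ be the set of sites occupied by an odd number of the paths started in $A$. Its backward equation is (1), so $f(A,t)=\mathbb Ef(A_t,0)$. For $|z|=|x|$ the symmetric kernel $P_t(x,z)$ is the probability that $A_t=z$ when $A_0=x$.

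Let $T$ be the time of the first annihilation. Each adjacent pair annihilates with rate $2(1-\Delta)$, so (14) can be written

$$\kappa_r(x,t)=\zeta\,\mathbb E_x[\,j_k(A_{T-},t-T);\,T<t\,],\tag{15}$$

where $k,k+1$ is the annihilating pair.

Two paths at distance $g$ remain distinct up to time $t$ with probability

$$\phi(g,t)=(1-\Delta)\sum_{n\ge0}\Delta^n\phi_0(g+n,t),\qquad \phi_0(g,t)=\mathbb P(-g<\xi_t\le g).\tag{16}$$

Here $\xi$ is a walk from 0 with rate 2 in each direction. Indeed, (16) solves the lattice heat equation with initial value 1 and with the required boundary condition $\phi(0,t)=\Delta\phi(1,t)$. In particular $\phi$ increases with $g$, and $\phi(g,t)\le Cg/\sqrt{1+t}$.

From now on $C$ and $a$ denote positive constants which may depend on $r$ and $\zeta$ and may change from line to line. With $|x|=\sum_i|x_i|$ define

$$\ell=\sqrt{1+t},\qquad V_\ell(x)=\prod_{\text{gaps }g\text{ of }x}\min(1,g/\ell),\qquad G_\ell(x)=\ell^{-r}e^{-a|x|/\ell}.$$

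The bounds we need are, for $x'\sim x$,

$$P_t(x,z)\le CV_\ell(z)G_\ell(x-z),\qquad |P_t(x,z)-P_t(x',z)|\le\frac C\ell\,V_\ell(z)G_\ell(x-z).\tag{17}$$

We prove them in three steps.

*Survival.* Let $U(x,t)=\prod_g\phi(g,t)$, the product running over the gaps of $x$. Its time derivative is what one would get if the gaps evolved independently. In the true motion a jump lengthens at most one gap and shortens at most one. If it does both, the cross term in the change of $U$ is nonpositive, since $\phi$ is increasing. A blocked jump can only suppress a lengthening. The killing rates are the same in both motions. Hence $-HU\le\partial_tU$, and the maximum principle gives

$$\mathbb P_x(T>t)\le U(x,t)\le CV_\ell(x).\tag{18}$$

*Displacements on rare events.* Let $X$ be the sum of the absolute displacements, at time $t$, of a fixed number of paths. Let $E_\tau$ be decreasing events, each determined by the marks up to time $\tau$. If $\mathbb P(E_\tau)\le M[(1+t)/(1+\tau)]^b$ for all $\tau\le t$, with $b$ fixed, then

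$$\mathbb E[e^{aX/\ell};E_t]\le CM.\tag{19}$$

To see this, cut $[0,t]$ at the times $1+\tau_n=\max(1,4^{-n}\ell^2)$. If $X>u\ell$, then in some interval $[\tau_{n+1},\tau_n]$ the displacement exceeds $\frac u4(\frac34)^n\ell$. This interval has length at most $4^{-n}\ell^2$, and $2^{-n}\ell\ge1$. By the exponential Chebyshev inequality the displacement has conditional probability at most $C\exp[-au(3/2)^n]$, given the past. For $u\ge1$ it follows that

$$\mathbb P(E_t,\,X>u\ell)\le CM\sum_{n\ge0}4^{(n+1)b}e^{-au(3/2)^n}\le CMe^{-au}.$$

This proves (19).

Apply (19) first to $E_\tau=\{T>\tau\}$, using (18). Next take $x=S\cup\{k\}$ and $x'=S\cup\{k+1\}$, and apply it to the event that the paths from $k$ and $k+1$ are still distinct. This event has probability $\phi(1,\tau)$, and outside it the dual processes from $x$ and $x'$ coincide. The two applications give

$$\sum_zP_t(x,z)e^{a|x-z|/\ell}\le CV_\ell(x),\qquad \sum_z|P_t(x,z)-P_t(x',z)|e^{a|x-z|/\ell}\le\frac C\ell.\tag{20}$$

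*Pointwise bounds.* By (2), $P_t$ is at most the kernel of the symmetric exclusion process. For that process, started from a fixed configuration, the probability that $r$ given sites are all occupied is at most the product of their occupation probabilities [15, Prop. VIII.1.7]. Thus $P_t\le C\ell^{-r}$.

In $P_t=P_{t/2}P_{t/2}$ each intermediate configuration is at distance at least $|x-z|/2$ from $x$ or from $z$. By (20) and symmetry, $P_t(x,z)\le CG_\ell(x-z)$. Split the time in half again, and use this bound on the first factor and (20) on the second. This gives the first inequality in (17). A further splitting, with the second bound of (20) on the first factor, gives the other.

## 4 Late-Time Behaviour at All Orders

We now prove (i). Fix $s_0$ and consider $L\ge1$ and $0<t\le s_0L^2$, so that $\ell\le CL$. Constants may also depend on $s_0$. The source (13) can be comparatively large when further points are close together. The factor $V_\ell$ in (17) suppresses such configurations, and we build part of it into a norm:

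$$w(x)=V_L(x)^{1/2}\prod_i(1+|x_i|/L)^{-2},\qquad \|u\|=\sup_k\sum_{x\ni k}w(x)|u(x)|.$$

Put $\nabla u(x)=\max_{x'\sim x}|u(x')-u(x)|$ and $J_r=\sum_k|j_k|$. We first show that, for all product initial states,

$$\|\kappa_r(t)\|+\sqrt t\,\|\nabla\kappa_r(t)\|\le CL^{\lfloor r/2\rfloor},\qquad \|J_r(t)\|\le CL^{\lfloor r/2\rfloor-1/2}\,t^{-1/2}.\tag{21}$$

*The source.* Let $z=B\sqcup B'$ with $k\in B$ and $k+1\in B'$. Join consecutive points of $B$, join consecutive points of $B'$, and add the edge $(k,k+1)$. This is a spanning tree of $z$.

For any $g$, the edges of this tree of length at most $g$ form a forest inside the clusters of $z$ connected by gaps at most $g$. There are therefore no more such edges than there are such gaps. So the sorted edge lengths dominate the sorted gaps, and $w(z)\le L^{-1/2}w(B)w(B')$.

Insert this in (13). The site fixed in the norm belongs to one of the two blocks. Given that block, there are at most $r$ choices of $k$, and each fixes a site of the other block. Hence

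$$\|J_r\|\le CL^{-1/2}\sum_{r'+r''=r}\|\kappa_{r'}\|\,\|\nabla\kappa_{r''}\|.\tag{22}$$

Here $r',r''\ge1$ are not both odd, so $\lfloor r'/2\rfloor+\lfloor r''/2\rfloor=\lfloor r/2\rfloor$.

*The propagator.* Corresponding gaps $g$ of $z$ and $g'$ of $x$ satisfy $g'\le g+|x-z|$. Therefore

$$\min(1,g'/L)\min(1,g/\ell)\le(1+|x-z|/\ell)\min(1,g/L).$$

Use this on one factor $V_\ell(z)^{1/2}$. If $z$ contains an adjacent pair, the other factor $V_\ell(z)^{1/2}$ is at most $\ell^{-1/2}$. Also $1+|z_i|/L\le C(1+|x-z|/\ell)(1+|x_i|/L)$. Powers of $1+|x-z|/\ell$ are absorbed by decreasing $a$, and we obtain

$$w(x)V_\ell(z)G_\ell(x-z)\le C\ell^{-1/2}w(z)G_\ell(x-z).$$

Moreover $\sum_{x\ni k}G_\ell(x-z)\le C\sum_i\ell^{-1}e^{-a|k-z_i|/\ell}$. For $u$ supported on configurations with an adjacent pair, (17) now yields

$$\|P_tu\|\le Ct^{-1/4}\|u\|,\qquad \|\nabla P_tu\|\le Ct^{-3/4}\|u\|.\tag{23}$$

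*The induction.* For $r=1,2$ we have $|\kappa_r|\le1$, and the coupling used in (20) gives $\nabla\kappa_r\le2\phi(1,t)$. Since $\|1\|\le CL^{r-1}$, the first bound in (21) holds for these orders.

For $r\ge3$, the bound on $J_r$ follows from (22) and the lower orders. Then (14) and (23) bound $\|\kappa_r\|+\sqrt t\,\|\nabla\kappa_r\|$ by

$$CL^{\lfloor r/2\rfloor-1/2}\int_0^t\frac{d\tau}{\sqrt\tau}\Big[(t-\tau)^{-1/4}+\sqrt t\,(t-\tau)^{-3/4}\Big]\le CL^{\lfloor r/2\rfloor-1/2}\,t^{1/4}.$$

As $t\le s_0L^2$, this proves (21).

Two observations prepare the passage to the limit. The first concerns the dual process. If $x/L\to y\in\Omega_r$, then

$$(T/L^2,\;A_{T-}/L)\longrightarrow(\theta,\;Y(\theta))\quad\text{in law}.\tag{24}$$

Until two of them are adjacent the paths are independent walks. By Donsker's theorem the time and place of the first adjacency have the stated limit, because Brownian motion crosses a face immediately after reaching it. By (18), an annihilation follows within a further time $L$ with probability $1-O(L^{-1/2})$. During that time the paths move by $o(L)$ in probability. This proves (24).

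The second observation concerns derivatives. Suppose (7) holds at some order. Since it holds along all approximating sequences, the limit is continuous and the convergence is locally uniform. Away from adjacent pairs, $\kappa_r$ solves the free lattice heat equation. By the standard interior estimate, a solution bounded by $M$ on a parabolic cylinder of radius $\rho$ has $n$-th spatial differences $O(M\rho^{-n})$ on the cylinder of half the radius. The rescaled second differences are thus locally bounded. Consequently the rescaled first differences converge to the derivatives of the limit, locally uniformly in the open chamber. There $K_r$ solves the heat equation, so it is smooth, and analytic in $y$.

We prove (7) by induction on $r$. The case $r=1$ follows from the local central limit theorem. For $r=2$,

$$\kappa_2(x,t)=1-\phi(x_2-x_1,t)+\sum_zP_t(x,z)\,m^L_{z_1}m^L_{z_2}.$$

The argument for (24) shows that the rescaled measures $P_t(x,\cdot)$ converge weakly to the law of $Y(s)$ on $\{\theta>s\}$. By (17) and symmetry, their interpolated densities are uniformly Lipschitz and have uniform exponential tails. They therefore converge in $L^1$. The product of the initial profiles converges weak-$*$ to $\mu\otimes\mu$, and the limit is (4).

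Now let $r\ge3$. Call a term $(z,\tau)$ of (14) *exceptional* if $\tau<\eta L^2$, or $|z|>L/\eta$, or two gaps of $z$ are smaller than $\eta L$. Since $y\in\Omega_r$ and $s>0$, there is a $\delta>0$ such that, for small $\eta$ and large $L$, every exceptional term has $|x-z|\ge\delta L$ or $t-\tau\ge\delta L^2$.

Put $\ell^2=1+t-\tau$, and note that $V_\ell\le C(L/\ell)^{r-1}V_L$. In both cases $(L/\ell)^{2r-1}e^{-a|x-z|/2\ell}$ is bounded. So (17) gives

$$P_{t-\tau}(x,z)\le CL^{-r}V_L(z)\,e^{-a|z|/L}\le CL^{-r-1/2}\,w(z)\,e^{-a|z|/L},$$

with $C$ depending on $(y,s)$ but not on $\eta$ or $L$. The last step uses the adjacent pair in $z$. If $z$ has a second small gap or $|z|>L/\eta$, that step gains an additional factor $C\eta^{1/2}$.

Furthermore $\sum_zw(z)e^{-a|z|/L}J_r(z)\le CL\|J_r\|$. By (21), the exceptional terms contribute in absolute value at most

$$CL^{\lfloor r/2\rfloor-r}\Big[\eta^{1/2}\int_0^t\frac{d\tau}{\sqrt\tau}+\int_0^{\eta L^2}\frac{d\tau}{\sqrt\tau}\Big]\le C\eta^{1/2}L^{-\nu_r}.\tag{25}$$

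In the remaining terms, $(z/L,\tau/L^2)$ stays within $O(1/L)$ of a compact part of the open faces at positive times. Both factors in (13) are then evaluated well inside their chambers. Since $\nu_{r'}+\nu_{r''}+1=\nu_r$, the induction hypothesis and the convergence of first differences give

$$L^{\nu_r}j_k\longrightarrow\zeta^{\nu_r-1}\mathcal J_r,$$

uniformly on such compact sets.

Choose continuous cutoffs $0\le\chi_\eta\le1$ of compact support in $\Omega_r\times(0,\infty)$ which equal 1 on the rescaled non-exceptional terms and increase to 1 as $\eta\downarrow0$. By (24), the expression (15), multiplied by $L^{\nu_r}$ and with $\chi_\eta$ inserted, tends to $\zeta^{\nu_r}\mathbb E[\chi_\eta\mathcal J_r;\,\theta<s]$.

The same holds with absolute values. By (25), used at one fixed $\eta$, the lattice expectation of $L^{\nu_r}|j_k|$ is bounded in $L$. Monotone convergence shows that (5) converges absolutely. Letting $\eta\downarrow0$ and using (25) once more proves (7), and with it assertion (i).

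For completeness we note that the estimate asserted in [8] holds for all positions and all initial states. Let $f^0$ solve (1) with $\Delta=0$ and the same initial data. Duhamel's formula gives

$$f(A,t)-f^0(A,t)=2\Delta\int_0^td\tau\;\mathbb E\sum_{k,k+1\in A_\tau}\big[f^0(A_\tau,t-\tau)-f^0(A_\tau\setminus\{k,k+1\},t-\tau)\big].$$

The bracket is at most $2\phi_0(1,t-\tau)$ in modulus. For $\tau\le t/2$ use $2(1-\Delta)\int_0^\infty\mathbb EN(A_\tau)\,d\tau\le r/2$, since the left side is the mean number of annihilations. For $\tau\ge t/2$, applying (17) to each pair of paths gives $\mathbb EN(A_\tau)\le C/t$. Hence $|f-f^0|\le Ct^{-1/2}$.

## 5 Relaxation from a Disordered State

Let $\mu\equiv m$. To prove (ii) we evaluate $K_r$ in closed form on a family of degenerate configurations.

Each $K_r$ solves the heat equation and is continuous up to the open faces, where its values are smooth. By boundary regularity for the heat equation [16], it is smooth up to each open face. For $r=2p+2$ and distinct real numbers $v,v',u_1,\dots,u_p$, consider at $s=1$ the iterated limit

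$$\Lambda(v,v';U)=\lim_{u_p'\downarrow u_p}\cdots\lim_{u_1'\downarrow u_1}K_r(u_1,u_1',\dots,u_p,u_p',v,v'),\qquad U=\{u_1,\dots,u_p\}.$$

After each step, (6) leaves a finite sum of products of $K$'s at distinct arguments, differentiated only in variables that have already been merged. The next limit therefore involves only interior points and open faces. It exists and commutes with those derivatives.

The first limit is (6) with $u=u_1$. Consider a term in which some pair is divided between $S$ and $S'$, and let $(u_q,u_q')$ be the first such pair. Interchanging $u_q$ and $u_q'$ gives another such term with the opposite sign $\varepsilon$. The two cancel in the $q$-th limit. In the surviving terms $|S|$ and $|S'|$ are odd, so $v$ and $v'$ lie in different sets. Using antisymmetry we find

$$\Lambda(v,v';U)=\sum_{U\setminus\{u_1\}=U_1\sqcup U_2}\Lambda(v,u_1;U_1)\overleftrightarrow{\partial}_{\!u_1}\Lambda(u_1,v';U_2),$$

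where $\alpha\overleftrightarrow\partial\beta=\alpha\,\partial\beta-(\partial\alpha)\beta$. Induction on $p$ gives a sum over all orderings $\pi$:

$$\Lambda(v,v';U)=\sum_\pi K_2(v,u_{\pi1})\overleftrightarrow\partial K_2(u_{\pi1},u_{\pi2})\overleftrightarrow\partial\cdots\overleftrightarrow\partial K_2(u_{\pi p},v').\tag{26}$$

Each derivative acts on its two neighbouring factors, in their common variable. For $r=2p+1$ the same calculation, with $v'$ absent, gives (26) with the last factor replaced by $K_1=m$.

It remains to exclude cancellation in (26). For a fixed order of the real variables,

$$K_2(u,u')=\pm1-(1-m^2)\operatorname{erf}\frac{u'-u}{\sqrt8},$$

so (26) extends to an entire function. Set each variable equal to $i\lambda$ times a real number, these numbers being distinct, and let $\lambda\to\infty$. Denote the numbers along the chain $\pi$ by $b_0,\dots,b_{p+1}$.

On the imaginary axis the error function dominates the constant. Each $K_2$ is asymptotic to a nonzero multiple of $\lambda^{-1}\exp[\lambda^2(b_{j+1}-b_j)^2/8]$. To leading order the derivative at the $j$-th point supplies the nonzero factor $i\lambda(b_{j+1}-b_{j-1})/4$. The term $\pi$ is thus asymptotic to

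$$C_\pi\lambda^{-1}e^{\lambda^2Q_\pi/8},\qquad Q_\pi=\sum_j(b_{j+1}-b_j)^2,\qquad C_\pi\ne0.$$

Different chains starting at $v$ have different sets of edges, so the quadratic forms $Q_\pi$ are distinct. For generic numbers a single term dominates, and $\Lambda\not\equiv0$. For odd $r$ and $m\ne0$ the last edge is absent, the last derivative supplies $i\lambda(b_p-b_{p-1})/4$, and the conclusion is the same.

Hence $K_r(\cdot,1)$ is not identically zero. It is analytic in the chamber, so its zeros have measure zero. This proves (ii).

We turn to (iii). The Edgeworth expansion for the symmetric walk $\xi$ gives, uniformly in $g\ge1$,

$$\phi_0(g,t)=\mathbb P(|\xi_t|<g)+\tfrac12\mathbb P(|\xi_t|=g)=\operatorname{erf}(g/\sqrt{8t})+O(1/t).$$

The geometric distribution in (16) has mean $\zeta$. Hence

$$\kappa_2=1-(1-m^2)\phi=c_{12}-\zeta t^{-1/2}\gamma_{12}+O(1/t).$$

Also $\kappa_1=m$ exactly. By (i), the only other contributions of order $t^{-1/2}$ to (3) contain a single block of size three or four. This gives (9) with $\Gamma_3=K_3(\cdot,1)$ and $\Gamma_4=K_4(\cdot,1)$, which we now calculate.

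Suppose that $\tilde K$ solves the heat equation in the chamber, takes the values $\mathcal J_r$ continuously on the open faces, and obeys $|\tilde K(y,s)|\le C\sum_{k<l}\gamma(y_l-y_k,s)$. Then $\tilde K=K_r$. Indeed, optional stopping at $\min(\theta,s-\epsilon)$ gives (5), restricted to $\theta<s-\epsilon$, plus the remainder $\mathbb E[\tilde K(Y(s-\epsilon),\epsilon);\,\theta\ge s-\epsilon]$. On this event the density of $Y_l-Y_k$ at $g$ is $O(g)$. The remainder is therefore at most $C\int_0^\infty g\,\gamma(g,\epsilon)\,dg$, which tends to zero.

In what follows $c_{ij}$ and $\gamma_{ij}$ are taken at time $s$. For $r=3$, formula (6) gives the value $m\gamma_{13}$ on both faces. This function solves the heat equation, so $K_3=m\gamma_{13}$.

For $r=4$ the boundary values are

$$\mathcal J_4=\begin{cases}\gamma_{13}c_{24}-c_{13}\gamma_{24},&y_1=y_2,\\ \gamma_{13}c_{24}+c_{13}\gamma_{24},&y_2=y_3,\\ c_{13}\gamma_{24}-\gamma_{13}c_{24},&y_3=y_4.\end{cases}$$

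The shift $y_j\to y_j+j\zeta/L$, familiar from the hard-rod description of the strongly repulsive Bose gas [17], suggests the trial function $\gamma_{13}c_{24}+c_{13}\gamma_{24}-2\gamma_{14}c_{23}$. It solves the heat equation and has the correct values on the first and third faces. On the middle face it is too small by $2\gamma_{14}$.

To supply the difference, let $\theta_{ij}$ be the meeting time of the free coordinates $Y_i$ and $Y_j$, and define

$$I_{ij}(y,s)=\mathbb E\big[\gamma(Y_l-Y_k,s-\theta_{ij})\{\operatorname{sgn}(Y_l-Y_i)-\operatorname{sgn}(Y_k-Y_i)\};\ \theta_{ij}<s\big],$$

with $Y$ evaluated at $\theta_{ij}$. This solves the heat equation for $y_i<y_j$. Since $\theta_{ij}$ is independent of $Y_k$ and $Y_l$, we have $|I_{ij}|\le2\gamma_{kl}$.

Consider $-\sum(-1)^{i+j}I_{ij}$ on the face $y_q=y_{q+1}$. The terms in which $\{i,j\}$ contains exactly one of $q,q+1$ cancel in pairs. The term with $\{k,l\}=\{q,q+1\}$ vanishes by antisymmetry. What remains is $I_{q,q+1}$, which equals $0$, $2\gamma_{14}$ and $0$ for $q=1,2,3$. This proves (10).

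Finally we evaluate $I_{ij}$ at $s=1$. The time $\theta_{ij}$ has density $g(8\pi\tau^3)^{-1/2}e^{-g^2/8\tau}$. Given $\theta_{ij}=\tau$, the midpoint of $Y_k,Y_l$ minus that of $Y_i,Y_j$ is a Gaussian variable $M$ with mean $(y_k+y_l-y_i-y_j)/2$ and variance $2\tau$.

The factor $\gamma(Y_l-Y_k,1-\tau)$ has mean $\gamma_{kl}$. Used as a weight, it turns $D=(Y_l-Y_k)/2$ into a Brownian bridge, independent of $M$, with mean $(1-\tau)(y_l-y_k)/2$ and variance $\tau(1-\tau)$. The braces equal $\operatorname{sgn}(D+M)+\operatorname{sgn}(D-M)$, and $D\pm M$ has variance $\tau(3-\tau)$. Taking the expectation gives (11) and completes the proof of (iii).

Independence of the initial spins is not essential for (9). Suppose that every spin has mean $m$ and that $|f(A,0)-m^{|A|}|\le\alpha(d)$ for $2\le|A|\le r$, where $d$ is the smallest gap of $A$ and $\sum_d\alpha(d)<\infty$. By (17), two given paths are at distance $d\ge1$ at time $t$ with probability at most $C\ell^{-1}\min(1,d/\ell)$. By duality, $f(x,t)$ differs from its value for independent spins by at most

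$$C\ell^{-1}\sum_d\alpha(d)\min(1,d/\ell)=o(t^{-1/2}).$$

Thus (9) holds unchanged for such states.

## 6 Conclusions

The connected functions of the two-temperature chain obey a closed quadratic hierarchy whose linear part is the XXZ Hamiltonian. From it we obtained the exact decay exponent and the scaling function at every order. The functions of order $2n-1$ and $2n$ scale as $(\zeta/\sqrt t)^{n-1}$, with amplitudes that do not depend on $\zeta$. The approach to Glauber behaviour found in [8] corresponds to the first of the closures (8), and each further closure gains exactly one power of $t^{-1/2}$. For a disordered initial state the leading correction to every correlation function is given by (9)–(11). Since $K_4\not\equiv0$, no redefinition of the two-point function restores Wick's theorem at that order.

The scaling limit has been proved for fixed order, with at most one pair of points at a distance small compared with $\sqrt t$. It does not describe microscopic clusters of three or more spins, which probe the inner structure of a domain wall. We have not controlled the growth of the constants with the order, as would be needed for the distribution of domain sizes. The proofs make no use of the Bethe ansatz. It is therefore natural to ask whether the same functions $K_r$ govern non-integrable voter models of finite range, with $\zeta$ replaced by a two-body scattering length.
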